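\documentclass[twoside]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\vnten}{\overline\otimes}
\newcommand{\mc}{\mathcal}
\newcommand{\G}{\mathbb{G}}
\newcommand{\hh}{\widehat}
\newcommand{\id}{\operatorname{id}}
\newcommand{\WAP}{\operatorname{WAP}}
\newcommand{\AP}{\operatorname{AP}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\begin{document}

\large
\title{Invariant means on quantum groups: multipliers and\\ weakly almost periodic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer, in the negative, Runde's question of whether the weakly almost
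periodic elements of a locally compact quantum group always admit an invariant
mean.  A free product of two non-trivial unimodular discrete quantum groups has
such a mean exactly when it is equal to its intrinsic group, that is, when it is
classical.  The dual of $U_N^+$ has no such mean, and in some examples there is
no invariant mean even on the almost periodic elements.  One step of the proof
uses the factorisation of completely bounded multipliers, applied to the
indicator function of the intrinsic group.  The same factorisation shows that
the completely bounded multipliers of every locally compact quantum group do
carry an invariant mean.  On the dual side, we obtain infinite compact quantum
groups with Arens regular convolution algebras.
\end{abstract}

\section{Introduction}

Every locally compact group $G$, amenable or not, has a unique invariant mean on
its algebra of weakly almost periodic functions.  This is a consequence of the
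Ryll-Nardzewski fixed point theorem, \cite{rn}, and it underlies much of the
ergodic theory of non-amenable groups.  Weak almost periodicity is defined using
only the convolution algebra, and so makes sense for a locally compact quantum
group $\G$, \cite{kv}.  Runde studied the resulting space $\WAP(\G)$ in
\cite{runde}, and asked whether it always has a left invariant mean.

Besides the classical case, the answer is evidently positive when $\G$ is
amenable, which covers compact quantum groups and the duals of groups.  The best
general result that we know is due to Das and Daws, \cite{dd}, who found an
invariant mean on the Eberlein algebra, which is built from the coefficients of
unitary corepresentations.  Other work has concentrated on finding
$C^*$-algebras inside $\WAP(\G)$, see \cite{dawswap} and the recent \cite{fke}.

In this paper we show that the answer to Runde's question is negative, already
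for discrete quantum groups of Kac type.  Let $\Gamma$ be the free product of two
non-trivial unimodular discrete quantum groups.  We prove that $\WAP(\Gamma)$ has
an invariant mean if and only if $\Gamma$ is classical.  In every other case
there is a weakly almost periodic central projection with one sequence of
translates converging in norm to $0$, and another converging in norm to $1$.  For
example, this happens for $\hh{S_3}*\mathbb Z_2$, and for $\hh{A_5}*\mathbb Z_2$
the projection is even almost periodic.

We use two results from Daws's paper \cite{daws}.  There a completely bounded
multiplier $x$ is written as $x\otimes1=\sum_i(1\otimes b_i^*)\Delta(a_i)$, and the
intrinsic group is identified as the maximal classical subgroup.  We apply this
factorisation to the indicator function of the intrinsic group of one free factor,
and then extend that function to $\Gamma$ by reading off the first letter of a
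word.  Cancellation of words contributes an infinite series to the coproduct.
Each letter outside the intrinsic group can only be cancelled through an entangled
vector, which product functionals barely see, and this makes the series converge.
Sorting by the amount of cancellation goes back to Haagerup, \cite{haa}, and
functions of the initial letters are the basis of the boundary of Vaes and
Vergnioux, \cite{vv}.  The entanglement present in the fusion rules of free
quantum groups was exploited, for other purposes, by Brannan and Collins,
\cite{bc}.

The second topic is what survives.  For groups, completely bounded multipliers are
weakly almost periodic, \cite{xu}, and so inherit a mean, which is used to study
the approximation property in \cite{hkl}.  That route is now closed.  We instead
combine the factorisation with the ``invariants are constant'' principle, also used
in \cite{daws}, to construct an invariant mean on the completely bounded
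multipliers of an arbitrary locally compact quantum group.

Section~\ref{sec:prelim} fixes notation.  Section~\ref{sec:mult} constructs the
mean on multipliers, and shows how their coproducts factor through a Hilbert
space.  In Section~\ref{sec:free} we turn to intrinsic groups and free products,
and prove the main result, Theorem~\ref{thm:main}.  Finally,
Section~\ref{sec:dual} shows that on the dual side the intrinsic group decides
whether Young's theorem on Arens regularity, \cite{young}, continues to hold.

\section{Locally compact quantum groups and their means}\label{sec:prelim}

We work in the von Neumann algebraic setting of \cite{kv}.  Thus $L^\infty(\G)$
has coproduct $\Delta$ and unitary antipode $R$, and its predual $L^1(\G)$ is a
Banach algebra for $\omega\star\omega'=(\omega\otimes\omega')\Delta$.  The dual
quantum group is $\hh\G$, with multiplicative unitary
$\hh W\in L^\infty(\hh\G)\vnten L^\infty(\G)$.  We shall use that \emph{invariants
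are constant}: if $\Delta(x)=x\otimes1$ or $\Delta(x)=1\otimes x$, then
$x\in\mathbb C1$.  See \cite[Section~3.1]{daws} and the references there; the
two versions are exchanged by $R$.

For $\omega\in L^1(\G)$, the left and right translates of $x\in L^\infty(\G)$ are
\[ \ell_\omega(x)=(\omega\otimes\id)\Delta(x), \qquad
r_\omega(x)=(\id\otimes\omega)\Delta(x). \]
We say that $x$ is \emph{weakly almost periodic} if the operator
$L^1(\G)\rightarrow L^\infty(\G)$; $\omega\mapsto\ell_\omega(x)$ is weakly
compact, and \emph{almost periodic} if it is compact.  Passing to adjoints shows
that $r_\omega$ gives the same notions.  These elements form closed subspaces
$\AP(\G)\subseteq\WAP(\G)$, which contain $1$ and are stable under $R$ and under
all translations.

A \emph{mean} on such a subspace is a functional $m$ with $\|m\|=m(1)=1$.  A
functional $m$ is \emph{left invariant} if $m\circ\ell_\omega=\omega(1)m$ for all
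$\omega$, and \emph{right invariant} if the same holds for $r_\omega$.  As
$R\ell_\omega=r_{\omega\circ R}R$, composition with $R$ exchanges the two
conditions.

\subsection{Discrete quantum groups}

Let $\Gamma$ be a discrete quantum group.  Then
$\ell^\infty(\Gamma)=\prod_{v\in I}\mc B(H_v)$, where each $d_v=\dim H_v$ is
finite, and $\ell^1(\Gamma)$ is the $\ell^1$-sum of the preduals of the blocks.  We
think of $I$ as the set of irreducible normal representations of
$\ell^\infty(\Gamma)$, or equivalently of irreducible corepresentations of
$\hh\Gamma$.  Write $x_v$ for the image of $x$ in a representation $v$.  Tensor
products are formed using $\Delta$, so that the $(v,w)$ block of $\Delta(x)$ is
$x_{v\otimes w}$.  The trivial representation is denoted by $\emptyset$.  For
conjugates and Frobenius reciprocity, see \cite{nt}.

Suppose that $\Gamma$ is unimodular, that is, the Haar state of $\hh\Gamma$ is a
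trace.  We may then identify $H_{\bar v}$ with $\overline{H_v}$ so that, for an
orthonormal basis $(e_j)$ of $H_v$,
\[ t_v=d_v^{-1/2}\sum_j e_j\otimes\overline{e_j}\in H_v\otimes H_{\bar v} \]
is an invariant unit vector.  Here $R$ acts by transposition, which means that
$(1\otimes x_{\bar v})t_v=(R(x)_v\otimes1)t_v$.  In terms of matrix units, the
projection onto $\mathbb Ct_v$ is
\begin{equation}\label{eq:q}
q_v=d_v^{-1}\sum_{j,k}e_{jk}\otimes\overline{e_{jk}}.
\end{equation}

\section{Multipliers and means}\label{sec:mult}

Let $\G$ be any locally compact quantum group.  An element $x\in L^\infty(\G)$ is
a \emph{left completely bounded multiplier} of $L^1(\hh\G)$ if there is a normal
completely bounded map $L$ on $L^\infty(\hh\G)$ with
$(L\otimes\id)(\hh W)=(1\otimes x)\hh W$, see \cite{jnr} and
\cite[Section~3]{daws}.  The space of these is $M_{cb}^l(L^1(\hh\G))$.

A \emph{column} is a family $a=(a_i)$ in $L^\infty(\G)$ for which
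$a^*a=\sum_ia_i^*a_i$ is bounded.  We regard it as an operator
$L^2(\G)\rightarrow L^2(\G)\otimes\ell^2$, and apply normal completely positive
maps to it entrywise.  The following is \cite[Theorem~3.4]{daws}, applied to
$\hh\G$ and followed by the reducing morphism.

\begin{theorem}\label{thm:factor}
For each $x\in M_{cb}^l(L^1(\hh\G))$ there are columns $a,b$ with
\begin{equation}\label{eq:factor}
x\otimes1=(1\otimes b)^*\Delta(a)=\sum_i(1\otimes b_i^*)\Delta(a_i).
\end{equation}
\end{theorem}

\subsection{A mean on the multipliers}

Left translation of $x$ changes only the column $a$ in \eqref{eq:factor}.  We can
therefore average $a$ until it is harmonic, and then use the next lemma.

\begin{lemma}\label{lem:harmonic}
Let $\mu\in L^1(\G)$ be a state, and let $x\in L^\infty(\G)$ satisfy
\eqref{eq:factor} for some columns $a,b$ with $\ell_\mu(a)=a$.  Then
$z=\Delta(x)-1\otimes x$ satisfies $(\mu\otimes\mu)(z^*z)=0$.
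\end{lemma}
\begin{proof}
Write $P=\ell_\mu$ and $Z=\Delta(a)-1\otimes a$.  By \eqref{eq:factor} and
coassociativity, $z\otimes1=(1\otimes1\otimes b)^*(\id\otimes\Delta)(Z)$, and so
\[ z^*z\otimes1\leq\|b\|^2(\id\otimes\Delta)(Z^*Z). \]
As $P(a)=a$, expanding gives $(\mu\otimes\id)(Z^*Z)=P(a^*a)-a^*a$.  Set
$c=(\mu\otimes\mu)(z^*z)$, and apply $\mu\otimes\mu\otimes\id$ to the inequality,
to obtain
\[ c1\leq\|b\|^2\big(P^2(a^*a)-P(a^*a)\big). \]
Now apply the unital positive maps $P^k$, for $0\leq k<n$, and add.  The right
hand side telescopes, so that $nc\leq\|a\|^2\|b\|^2$ for every $n$.  Hence $c=0$.
\end{proof}

\begin{theorem}\label{thm:mean}
Let $\G$ be a locally compact quantum group.  There is a state $m$ on
$L^\infty(\G)$ with
\[ m(r_\omega(x))=\omega(1)m(x) \qquad
(x\in M_{cb}^l(L^1(\hh\G)),\ \omega\in L^1(\G)). \]
\end{theorem}
\begin{proof}
For any state $m'$ on $L^\infty(\G)$, define $\ell_{m'}(x)\in L^\infty(\G)$ by
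$\ip{\ell_{m'}(x)}{\omega}=m'(r_\omega(x))$.  This agrees with the previous
notation when $m'$ is normal, and is weak$^*$-continuous in $m'$.

Fix a free ultrafilter $\mc U$ on $\mathbb N$.  Given a non-empty finite set $F$
of normal states, let $\mu$ be their average, and let $m_F$ be the
weak$^*$-limit along $\mc U$ of $n^{-1}\sum_{k=1}^n\mu^{\star k}$.  Let $x$ be a
multiplier, and choose $a,b$ as in Theorem~\ref{thm:factor}.  With $P=\ell_\mu$,
we have $(P\otimes\id)\Delta=\Delta P$, and hence
$P^k(x)\otimes1=(1\otimes b)^*\Delta(P^k(a))$.  Let $a_F$ be the weak$^*$-limit
along $\mc U$ of the bounded sequence of columns $n^{-1}\sum_{k=1}^nP^k(a)$.
By normality,
\[ P(a_F)=a_F, \qquad \ell_{m_F}(x)\otimes1=(1\otimes b)^*\Delta(a_F). \]
So Lemma~\ref{lem:harmonic} applies to $\ell_{m_F}(x)$.  Each member of $F$ is
dominated by $|F|\mu$, and so the Cauchy--Schwarz inequality gives
\[ \ip{\Delta(\ell_{m_F}(x))-1\otimes\ell_{m_F}(x)}{\omega\otimes\omega'}=0
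\qquad (\omega,\omega'\in F). \]

Let $m_0$ be a weak$^*$-cluster point of the net $(m_F)$, directed by inclusion.
Then $\Delta(\ell_{m_0}(x))=1\otimes\ell_{m_0}(x)$ for every multiplier $x$.  As
invariants are constant, $\ell_{m_0}(x)=c(x)1$ for a scalar $c(x)$.  Finally, fix
a normal state $\omega_0$, and set $m=m_0\circ r_{\omega_0}$.  Then $m(x)=c(x)$,
while $m(r_\omega(x))=m_0(r_{\omega_0\star\omega}(x))=\omega(1)c(x)$.
\end{proof}

Composing with $R$ gives a state which is left invariant on the right multipliers.

\subsection{Factoring the coproduct}

To prove weak almost periodicity, we need only a scalar version of the column
condition.

\begin{definition}
A family $(a_i)$ in $L^\infty(\G)$ is \emph{weakly square summable}, with constant
$K$, if $\sum_i|\omega(a_i)|^2\leq K^2\|\omega\|^2$ for all $\omega\in L^1(\G)$.
An element $X\in L^\infty(\G)\vnten L^\infty(\G)$ is \emph{Hilbertian} if there are
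weakly square summable families $(a_i),(c_i)$ with
\[ \ip{X}{\omega\otimes\omega'}=\sum_i\omega(a_i)\omega'(c_i)
\qquad (\omega,\omega'\in L^1(\G)). \]
We then write $X=\sum_ia_i\otimes c_i$.
\end{definition}

If $\Delta(x)$ is Hilbertian, then $\omega\mapsto\ell_\omega(x)$ factors through
$\ell^2$, and so $x\in\WAP(\G)$.  Adding an elementary tensor to a Hilbertian
element gives a Hilbertian element.  Every column is weakly square summable, as
each normal functional is a vector functional in the standard representation.

\begin{lemma}\label{lem:hilb}
Let $\Gamma$ be a unimodular discrete quantum group, and let
$x\in M_{cb}^l(L^1(\hh\Gamma))$.  Then $\Delta(x)$ is Hilbertian.
\end{lemma}
\begin{proof}
Choose $a,b$ as in Theorem~\ref{thm:factor}, and let $v,w\in I$.  Evaluate
\eqref{eq:factor} with the first leg in $v\otimes w$ and the second in $\bar w$,
and compose with the intertwiner
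$1\otimes t_w:H_v\rightarrow H_v\otimes H_w\otimes H_{\bar w}$.  This gives
\begin{align*}
(x_{v\otimes w}\otimes1)(1\otimes t_w)
&=\sum_i\big(1\otimes1\otimes(b_i^*)_{\bar w}\big)(1\otimes t_w)(a_i)_v \\
&=\sum_i\big((a_i)_v\otimes R(b_i^*)_w\otimes1\big)(1\otimes t_w).
\end{align*}
An operator $T$ on $H_v\otimes H_w$ is determined by $(T\otimes1)(1\otimes t_w)$,
and so $\Delta(x)=\sum_ia_i\otimes R(b_i^*)$ in every block.  Both families are
weakly square summable, because $c\mapsto R(c^*)$ is a normal conjugate-linear
isometry.  Finitely supported functionals are dense in $\ell^1(\Gamma)$, and the
result follows.
\end{proof}

\section{Intrinsic groups and free products}\label{sec:free}

The \emph{intrinsic group} $\tilde\G$, see \cite{kn} and \cite[Section~4]{daws},
can be described either as the group of characters of $C_0^u(\G)$, or as the group
of group-like unitaries in $L^\infty(\hh\G)$.  It is the maximal classical
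subgroup of $\G$, by \cite[Section~5.1]{daws}.  For a discrete quantum group we
thus have $\tilde\Gamma=\{v\in I:d_v=1\}$.  We write $\Gamma=\tilde\Gamma$ when
every block is one-dimensional, which is to say that $\Gamma$ is a classical group.
The \emph{indicator function} of $\tilde\Gamma$ is the central projection $y$ with
$y_v=1$ if $d_v=1$, and $y_v=0$ otherwise.

\begin{lemma}\label{lem:indicator}
Let $\Gamma$ be a unimodular discrete quantum group, let $y$ be the indicator
function of $\tilde\Gamma$, and set $D=\Delta(y)-y\otimes1$.  Then $D$ is
Hilbertian, $\|D\|\leq1$, and the block $D_{\gamma,\beta}$ vanishes whenever
$d_\beta=1$.
\end{lemma}
\begin{proof}
Let $E$ be the trace preserving conditional expectation from
$L^\infty(\hh\Gamma)$ onto the von Neumann algebra generated by the group-like
unitaries.  By the orthogonality relations, $E$ annihilates the coefficients of
every irreducible corepresentation of dimension at least two.  So
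$(E\otimes\id)(\hh W)=(1\otimes y)\hh W$, and $y$ is a completely bounded
multiplier.  By Lemma~\ref{lem:hilb}, $D$ is Hilbertian.  It is a contraction,
being a difference of projections.  If $d_\beta=1$, then $\gamma\otimes\beta$ is
irreducible of dimension $d_\gamma$, so that
$y_{\gamma\otimes\beta}=y_\gamma\otimes1$.
\end{proof}

\subsection{The first letter of a word}

From now on, let $\Gamma_1,\Gamma_2$ be non-trivial unimodular discrete quantum
groups, with sets of irreducibles $I_1,I_2$, and let $\Gamma=\Gamma_1*\Gamma_2$.
We recall its description from \cite{wang}.  The algebra $L^\infty(\hh\Gamma)$ is
the free product of the $L^\infty(\hh{\Gamma_i})$ with respect to their Haar
traces, so $\Gamma$ is unimodular.  The representations of each $\Gamma_i$ form a
full tensor subcategory of those of $\Gamma$.  A \emph{letter} is a non-trivial
member of $I_1$ or $I_2$, and the set $I$ consists of the \emph{reduced words}
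$v=v_1\cdots v_n$, whose letters come alternately from $I_1$ and $I_2$.  The word
$v$ stands for $v_1\otimes\cdots\otimes v_n$, and different words give
inequivalent representations.  In particular $d_v=d_{v_1}\cdots d_{v_n}$ and
$\bar v=\bar v_n\cdots\bar v_1$.

Let $J$ be the set of words which are empty or begin with a letter from $I_2$.
Every word is uniquely of the form $\gamma u$ with $\gamma\in I_1$, possibly
trivial, and $u\in J$.  Let
\[ N=\{\beta\in I_1:d_\beta\geq2\}=I_1\setminus\tilde\Gamma_1. \]
Let $y\in\ell^\infty(\Gamma_1)$ and $D$ be as in Lemma~\ref{lem:indicator}, for
$\Gamma_1$.  Define a central projection $p\in\ell^\infty(\Gamma)$ by
\[ p_{\gamma u}=y_\gamma\otimes1 \qquad (\gamma\in I_1,\ u\in J). \]
Thus $p$ is $0$ on the words whose first letter is in $N$, and $1$ on all others.

\begin{lemma}\label{lem:blocks}
Let $X=\Delta(p)-p\otimes1$, let $\gamma\in I_1$ and $u\in J$, and let $w\in I$.
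The block $X_{\gamma u,w}$ vanishes unless $w=\bar u\beta u'$ with $\beta\in N$
and $u'\in J$.  In that case
\[ X_{\gamma u,w}=(D_{\gamma,\beta})_{14}(q_u)_{23} \quad\text{on}\quad
H_\gamma\otimes H_u\otimes H_{\bar u}\otimes H_\beta\otimes H_{u'}. \]
\end{lemma}
\begin{proof}
Decompose $u\otimes w$ into irreducibles $s$, and consider the action of $p$ on
each $\gamma\otimes s$.  If $s\in J$, then $\gamma\otimes s$ is the word
$\gamma s$, on which $p$ acts as $y_\gamma\otimes1$.  So $X$ vanishes on this
summand.

Otherwise $s=\beta u'$ with $\beta\in I_1$ non-trivial and $u'\in J$.  Then
$\gamma\otimes s$ is the sum of the words $\delta u'$, where $\delta$ runs through
the irreducible summands of $\gamma\otimes\beta$.  So $p$ acts as
$y_{\gamma\otimes\beta}\otimes1$, and $X$ acts as $D_{\gamma,\beta}\otimes1$.
This is zero unless $\beta\in N$.

It remains to locate such an $s$ in $u\otimes w$.  By Frobenius reciprocity, its
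multiplicity is the multiplicity of $w$ in $\bar u\otimes s$.  As $\bar u$ is
empty or ends with a letter from $I_2$, the word $\bar us$ is reduced, and hence
irreducible.  So $s$ occurs precisely when $w=\bar us$.  It then occurs once, and
is embedded by the isometry $t_u\otimes1$, which gives the formula.
\end{proof}

\begin{proposition}\label{prop:small}
If $\omega\in\ell^1(\Gamma)$ is supported on the block $\gamma u$, with
$\gamma\in I_1$ and $u\in J$, then
\[ \|\ell_\omega(p)-\omega(p)1\|\leq d_u^{-1}\|\omega\|. \]
\end{proposition}
\begin{proof}
The element to be estimated is $(\omega\otimes\id)(X)$.  By the singular value
decomposition, we may suppose that $\omega$ is the vector functional given by unit
vectors $\xi,\xi'\in H_\gamma\otimes H_u$.  Let $w=\bar u\beta u'$ be as in
Lemma~\ref{lem:blocks}, and let $\eta,\eta'\in H_w$ be unit vectors.  Write
$\xi=\sum_j\xi_j\otimes e_j$ and $\eta=\sum_j\overline{e_j}\otimes\eta_j$.  Then
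\[ \|(q_u)_{23}(\xi\otimes\eta)\|
=d_u^{-1/2}\Big\|\sum_j\xi_j\otimes\eta_j\Big\|
\leq d_u^{-1/2}\sum_j\|\xi_j\|\|\eta_j\|\leq d_u^{-1/2}, \]
and similarly for $\xi'\otimes\eta'$.  The contraction $(D_{\gamma,\beta})_{14}$
commutes with the projection $(q_u)_{23}$, and so
$|(X_{\gamma u,w}(\xi\otimes\eta)\,|\,\xi'\otimes\eta')|\leq d_u^{-1}$, as
required.
\end{proof}

\begin{proposition}\label{prop:wap}
The element $\Delta(p)$ is Hilbertian.  In particular, $p\in\WAP(\Gamma)$.
\end{proposition}
\begin{proof}
It suffices to show that $X$ is Hilbertian.  By Lemma~\ref{lem:indicator} we have
$D=\sum_ia_i\otimes c_i$, where both families in $\ell^\infty(\Gamma_1)$ are weakly
square summable, say with constant $K$.  For $u\in J$, consider the sets of words
\[ T_u=\{\gamma u:\gamma\in I_1\}, \qquad
S_u=\{\bar u\beta u':\beta\in N,\ u'\in J\}. \]
For each $i$ and for $1\leq j,k\leq d_u$, define elements $A_{uijk}$ and
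$C_{uijk}$ of $\ell^\infty(\Gamma)$, supported on $T_u$ and $S_u$ respectively, by
\[ (A_{uijk})_{\gamma u}=(a_i)_\gamma\otimes e_{jk}, \qquad
(C_{uijk})_{\bar u\beta u'}=d_u^{-1}\,\overline{e_{jk}}\otimes(c_i)_\beta\otimes1. \]
By Lemma~\ref{lem:blocks} and \eqref{eq:q}, we have
$\ip{X}{\omega\otimes\omega'}=\sum\omega(A_{uijk})\omega'(C_{uijk})$ whenever
$\omega,\omega'$ are finitely supported.  So we need only show that these two
families are weakly square summable.

Fix $u$.  Suppose first that $\omega$ is the vector functional on a block
$\gamma u$ given by $\xi=\sum_k\xi_k\otimes e_k$ and
$\eta=\sum_j\eta_j\otimes e_j$.  Then
\[ \sum_{i,j,k}|\omega(A_{uijk})|^2
=\sum_{j,k}\sum_i\big|\big((a_i)_\gamma\xi_k\,\big|\,\eta_j\big)\big|^2
\leq K^2\sum_{j,k}\|\xi_k\|^2\|\eta_j\|^2=K^2\|\xi\|^2\|\eta\|^2. \]
The same calculation applies to $C_{uijk}$, with the extra factor $d_u^{-2}$.
Every $\omega\in\ell^1(\Gamma)$ is a sum of vector functionals on single blocks,
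with norms adding to $\|\omega\|$.  The triangle inequality in $\ell^2$ hence gives
\[ \sum_{i,j,k}|\omega(A_{uijk})|^2\leq K^2\|\omega|_{T_u}\|^2, \qquad
\sum_{i,j,k}|\omega(C_{uijk})|^2\leq K^2d_u^{-2}\|\omega|_{S_u}\|^2
\qquad (\omega\in\ell^1(\Gamma)). \]

We now sum over $u$.  The sets $T_u$ are disjoint, and so the first family is
weakly square summable with constant $K$.  The sets $S_u$ are not disjoint.
However, let $J_n$ consist of those $u\in J$ with exactly $n$ letters from $N$.  As
$N$ is closed under conjugation, if $u\in J_n$ and $w\in S_u$, then $\bar u$ is the
part of $w$ preceding its $(n+1)$th letter from $N$.  So the sets $S_u$, for
$u\in J_n$, are disjoint.  As $d_u\geq2^n$ for $u\in J_n$, we conclude that
\[ \sum_{u,i,j,k}|\omega(C_{uijk})|^2
\leq K^2\sum_{n\geq0}4^{-n}\sum_{u\in J_n}\|\omega|_{S_u}\|^2
\leq\frac43K^2\|\omega\|^2, \]
which completes the proof.
\end{proof}

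\subsection{Non-existence of invariant means}

We can now answer Runde's question.

\begin{theorem}\label{thm:main}
Let $\Gamma=\Gamma_1*\Gamma_2$ be the free product of two non-trivial unimodular
discrete quantum groups.  The following are equivalent:
\begin{enumerate}
\item\label{m:left} $\WAP(\Gamma)$ has a left invariant mean;
\item\label{m:right} $\WAP(\Gamma)$ has a right invariant mean;
\item\label{m:fn} there is a left invariant $m\in\WAP(\Gamma)^*$ with $m(1)\neq0$;
\item\label{m:cl} $\Gamma=\tilde\Gamma$, that is, $\Gamma_1$ and $\Gamma_2$ are
both classical.
\end{enumerate}
\end{theorem}
\begin{proof}
The unitary antipode shows that (\ref{m:left}) and (\ref{m:right}) are equivalent.
Clearly (\ref{m:left}) implies (\ref{m:fn}), and (\ref{m:cl}) implies
(\ref{m:left}) by the Ryll-Nardzewski theorem.

Suppose that (\ref{m:cl}) fails.  After relabelling the factors, there is some
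$\alpha\in N$.  Choose a letter $\theta\in I_2$, and let $\omega_n$ and
$\omega_n'$ be states supported on the blocks $(\alpha\theta)^n$ and
$(\theta\alpha)^n$, respectively.  Then $\omega_n(p)=0$ and $\omega'_n(p)=1$, so
Proposition~\ref{prop:small} gives
\begin{equation}\label{eq:zeroone}
\|\ell_{\omega_n}(p)\|\leq2^{-(n-1)}, \qquad
\|\ell_{\omega'_n}(p)-1\|\leq2^{-n}.
\end{equation}
By Proposition~\ref{prop:wap}, $p\in\WAP(\Gamma)$.  Thus any left invariant
$m\in\WAP(\Gamma)^*$ satisfies
\[ m(1)=\lim_nm(\ell_{\omega'_n}(p))=m(p)=\lim_nm(\ell_{\omega_n}(p))=0, \]
and so (\ref{m:fn}) fails.
\end{proof}

For a finite group $K$, the discrete quantum group $\hh K$ is unimodular, its blocks
are the irreducible representations of $K$, and its intrinsic group is
$\operatorname{Hom}(K,\mathbb T)$.  So the theorem applies to
$\hh{S_3}*\mathbb Z_2$, and the following applies to $\hh{A_5}*\mathbb Z_2$.

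\begin{corollary}
Let $\Gamma_1,\Gamma_2$ be non-trivial finite quantum groups, with
$\tilde\Gamma_1$ trivial.  Then $\AP(\Gamma_1*\Gamma_2)$ has neither a left nor a
right invariant mean.
\end{corollary}
\begin{proof}
Finite quantum groups are unimodular.  Every letter from $I_1$ now lies in $N$, and
there are finitely many letters, so for each $M$ only finitely many words
$\gamma u$ have $d_u\leq M$.  By Proposition~\ref{prop:small}, the operator
$\omega\mapsto\ell_\omega(p)-\omega(p)1$ is a norm limit of finite rank operators.
So $p$ is almost periodic, and \eqref{eq:zeroone} applies as before.
\end{proof}

\begin{corollary}
For $N\geq2$, let $\Lambda$ be the dual of the free unitary quantum group $U_N^+$.
Then $\WAP(\Lambda)$ has neither a left nor a right invariant mean.
\end{corollary}
\begin{proof}
Let $\Gamma_1$ be the dual of $O_N^+$, with its self-conjugate fundamental
representation $\alpha$ of dimension $N$, and let $\Gamma_2=\mathbb Z$, with
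generator $\theta$.  By \cite[Th\'eor\`eme~1]{banica}, $\Lambda$ is the quantum
subgroup of $\Gamma_1*\Gamma_2$ generated by the word $\theta\alpha$.  Thus
$\ell^1(\Lambda)$ is a subalgebra of $\ell^1(\Gamma)$, and restriction to
$\Lambda$ commutes with $\ell_\omega$ for $\omega\in\ell^1(\Lambda)$.  It follows
that the restriction of $p$ lies in $\WAP(\Lambda)$.  The words $(\theta\alpha)^n$
and their conjugates $(\alpha\theta^{-1})^n$ belong to $\Lambda$.  By
Proposition~\ref{prop:small}, states on these blocks give translates converging in
norm to $1$ and to $0$, respectively.
\end{proof}

\begin{remark}
It does not help to replace $\WAP(\Gamma)$ by its greatest $C^*$-subalgebra, as
constructed in \cite{dawswap}.  That algebra contains the projection $p$, and
\eqref{eq:zeroone} rules out a left invariant mean on any closed, left translation
invariant subspace containing $1$ and $p$.

On the other hand, $M_{cb}^l(L^1(\hh\Gamma))\subseteq\WAP(\Gamma)$ by
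Lemma~\ref{lem:hilb}, and this smaller space does carry the mean $m$ of
Theorem~\ref{thm:mean}.  When $\Gamma_1$ is not classical, right translates of
$R(p)$ by states approach both $0$ and $1$.  So for any multiplier $x$, the number
$m(x)$ is within $\|R(p)-x\|$ of both $0$ and $1$.  Hence $R(p)$ is at distance at
least $1/2$ from every left completely bounded multiplier.
\end{remark}

\section{The dual side}\label{sec:dual}

Recall that $L^1(\G)$ is \emph{Arens regular} if and only if
$\WAP(\G)=L^\infty(\G)$.  Young showed in \cite{young} that for a locally compact
group this happens only when the group is finite.  We show that the quantum
analogue is false.  The estimate below is of the type used for multipliers in
\cite{haa} and \cite{brannan}.

Let $\G$ be a compact quantum group with tracial Haar state, and let
$\|\cdot\|_2$ be the associated $L^2$-norm.  Suppose that the irreducible
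corepresentations are partitioned into non-empty finite sets $(F_n)_{n\geq0}$.  Let
$E_n$ be the span of the coefficients of the members of $F_n$, and let $\delta_n$
be the least dimension of a member of $F_n$.

\begin{proposition}\label{prop:rd}
Suppose that $\|x\|\leq C_n\|x\|_2$ for $x\in E_n$, where
$\sum_nC_n^2\delta_n^{-1/2}<\infty$.  Then $\AP(\G)=L^\infty(\G)$.
\end{proposition}
\begin{proof}
Let $\omega\in L^1(\G)$, and let $U=(U_{jk})\in F_n$ have dimension $d$.  A
coefficient of $U$ given by two unit vectors has $L^2$-norm $d^{-1/2}$, and so has
norm at most $C_nd^{-1/2}$.  The matrix $(\omega(U_{jk}))$ hence has norm at most
$C_n\delta_n^{-1/2}\|\omega\|$.  As
$\ell_\omega(U_{jk})=\sum_l\omega(U_{jl})U_{lk}$, the orthogonality relations give
the same bound for $\ell_\omega$ acting on $(E_n,\|\cdot\|_2)$.

Now let $x\in L^\infty(\G)$, and let $x_n$ be its orthogonal projection onto $E_n$.
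Then
\[ \|\ell_\omega(x_n)\|\leq C_n\|\ell_\omega(x_n)\|_2
\leq C_n^2\delta_n^{-1/2}\|x\|_2\|\omega\|. \]
So the finite rank operators $\omega\mapsto\ell_\omega(x_n)$ form an absolutely
convergent series.  Comparing Fourier coefficients shows that its sum is
$\omega\mapsto\ell_\omega(x)$, which is therefore compact.
\end{proof}

\begin{theorem}
Let $\Gamma=\Gamma_1*\Gamma_2$ be the free product of two non-trivial finite
quantum groups, and let $\G=\hh\Gamma$.  The following are equivalent:
\begin{enumerate}
\item\label{a:ap} $\AP(\G)=L^\infty(\G)$;
\item\label{a:reg} $L^1(\G)$ is Arens regular;
\item\label{a:int} at least one of $\tilde\Gamma_1,\tilde\Gamma_2$ is trivial.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (\ref{a:ap}) implies (\ref{a:reg}).  If (\ref{a:int}) fails, then
$\tilde\Gamma=\tilde\Gamma_1*\tilde\Gamma_2$ contains $\mathbb Z$.  By
\cite[Section~5.2]{daws}, the Fourier algebra $A(\tilde\Gamma)$ is a quotient of
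$L^1(\G)$, and hence so is $A(\mathbb Z)\cong L^1(\mathbb T)$.  Arens regularity
passes to quotients, and so (\ref{a:reg}) fails, by Young's theorem.

Suppose that (\ref{a:int}) holds, and let $F_n$ be the set of words of length $n$.
Then $\delta_n\geq2^{\lfloor n/2\rfloor}$.  For a tracial free product of two
finite-dimensional $C^*$-algebras, there is a constant $K$ with
$\|x\|\leq K(2n+1)\|x\|_2$ whenever $x$ is in the span of the reduced words of
length $n$, see \cite[Section~3]{dhr}.  So Proposition~\ref{prop:rd} gives
(\ref{a:ap}).
\end{proof}

Proposition~\ref{prop:rd} also applies to $O_N^+$ for $N\geq3$.  Here the $n$th
irreducible has dimension at least $2^n$, and we may take $C_n=C(n+1)$ by
\cite{verg}.  So $L^1(O_N^+)$ is Arens regular.  These examples are all genuinely
quantum, and we make no claim about the Arens regularity of Fourier algebras of
infinite groups.

\end{document}
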